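\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\slot}[1]{\langle #1\rangle}

\title{Recognition of weighted majority digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tally of $k$ linear orders records, for each pair $(x,y)$, how many of them put $x$ before $y$. We prove that for every fixed $k\geq 3$ it is NP-complete to decide whether a matrix is such a tally, that is, to recognize weighted $k$-majority digraphs. More generally, the problem is NP-complete for every nonconstant function of the tally. This extends the theorems of Yannakakis on order dimension and of Brandt and Frank on the majority relation to a complete classification.
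\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a finite set of \emph{alternatives}. A \emph{$k$-profile} on $V$ is a list $L=(L_1,\dots,L_k)$ of linear orders of $V$, called \emph{voters}. For distinct $x,y\in V$, let $L(x,y)\in\{0,1\}^k$ be the vector whose $c$-th entry is $1$ when $L_c$ puts $x$ before $y$, and let $w_L(x,y)$ be the sum of its entries. We call $w_L$ the \emph{tally} of $L$. The numbers $w_L(x,y)-w_L(y,x)$ are the \emph{margins}. The weighted digraph that they form is a \emph{weighted $k$-majority digraph} \cite{Bachmeier}.

With enough voters, every asymmetric digraph is a majority relation \cite{McGarvey}, and its margins can be prescribed subject only to a parity condition \cite{Debord}. With two voters, the tallies correspond to the posets of dimension at most $2$ \cite{DushnikMiller}, and can be recognized in polynomial time. Our main result settles the complexity of recognition for every other fixed number of voters.

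\begin{theorem}\label{thm:tally}
For every fixed $k\geq 3$, deciding whether a given matrix is the tally of a $k$-profile is NP-complete.
\end{theorem}

This problem belongs to a larger family. An \emph{anonymous rule} for $k$ voters is any function $f$ defined on $\{0,1,\dots,k\}$. The problem $\Rec(f)$ asks, given a table $T$ indexed by the ordered pairs of distinct elements of $V$, whether $T=f\circ w_L$ for some $k$-profile $L$. When $f$ is the indicator function of $\{k\}$, it asks whether a relation is a poset of dimension at most $k$. Other choices of $f$ give the majority relation, the supermajority relations, the parity of the tally, and the tally itself.

\begin{theorem}\label{thm:rules}
Let $f$ be an anonymous rule for $k$ voters. If $k\geq 3$ and $f$ is not constant, then $\Rec(f)$ is NP-complete. Otherwise it can be solved in polynomial time.
\end{theorem}

The closest earlier results are the following. Yannakakis proved that recognizing posets of dimension at most $k$ is NP-complete for each $k\geq 3$ \cite{Yannakakis}. Bachmeier et al.\ studied majority digraphs with a constant number of voters, with and without weights \cite{Bachmeier}. Boehmer et al.\ showed that recognizing tallies is NP-complete when the number of voters is part of the input \cite{Boehmer}. Recently, Brandt and Frank proved that it is NP-complete to decide whether a tournament is the majority relation of three voters, and deduced the same for unweighted digraphs and each fixed $k\geq 3$ \cite[Theorems 1 and 2]{BrandtFrank}.

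To our knowledge, Theorem \ref{thm:tally} was not known for any fixed $k$. Two realizers of a poset, or two profiles with the same majority relation, may have very different tallies. A reduction for Theorem \ref{thm:tally} has no such freedom: it must announce the exact count on every pair without knowing a solution. We obtain such a reduction, with a strong conclusion in the negative case.

\begin{theorem}\label{thm:gap}
Fix integers $2\leq j<k$. From a $3$-CNF formula $\varphi$ one can compute in polynomial time a set $V$ of size $O(|\varphi|)$, and nonnegative integers $w(x,y)$ with $w(x,y)+w(y,x)=k$ for distinct $x,y\in V$, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $w$ is the tally of a $k$-profile;
\item if $\varphi$ is not satisfiable, then for every $k$-profile $L$ on $V$ there are pairs $(x,y)$ and $(x',y')$ with
\[
w(x,y)=j,\qquad w(x',y')=j+1,\qquad L(x,y)=L(x',y').
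\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:gap} gives every hard case of Theorem \ref{thm:rules} except the majority of three voters, for which we quote \cite{BrandtFrank}. It also applies to the search for a sparse distribution on rankings that explains pairwise data, as in \cite{Farias}.

\begin{corollary}\label{cor:mixture}
For every fixed $k\geq 3$ the following is NP-complete: given rational numbers $p(x,y)$, decide whether some probability distribution on at most $k$ linear orders puts $x$ before $y$ with probability $p(x,y)$ for all $x\neq y$.
\end{corollary}

In Section \ref{sec:basics} we introduce a colouring problem together with words that order its variables. We describe two small pieces, the wires (Section \ref{sec:wires}) and the forks (Section \ref{sec:forks}), each with three explicit words. In Section \ref{sec:networks} we glue the pieces and their words into a network that encodes a formula. In Section \ref{sec:pins} we pass from three colours to $k$ colours and enforce the precolouring. The alternatives appear in Section \ref{sec:grids}, where the results above are proved. That section borrows two known ideas: a linear order becomes lexicographic on a suitable subgrid of a large grid \cite{FishburnGraham}, and transitivity forces a dictator, as in the theorems of Arrow and Wilson \cite{Arrow,Wilson}.

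\section{Basics}\label{sec:basics}

We write $[k]:=\{1,\dots,k\}$ and call its elements \emph{colours}. A \emph{factor} of a word is a sequence of consecutive letters.

\begin{definition}
A \emph{system of rank $k$} consists of a finite set of \emph{axes}, a family of $k$-element sets of axes called \emph{blocks}, and a nonempty \emph{list} of colours for each axis. An axis whose list is $\{c\}$ is \emph{pinned} to $c$. A \emph{colouring} is a map $\chi$ from the axes to $[k]$ that is bijective on every block and gives each pinned axis its colour. It is \emph{admissible} if every axis receives a colour of its list.
\end{definition}

\begin{definition}
A \emph{layout} of a system is a list of words $\Omega_1,\dots,\Omega_k$, where the letters of $\Omega_c$ are the axes whose list contains $c$, each occurring once. Given an admissible colouring $\chi$, let $X_c$ be the axis of colour $c$ in the block $X$. The \emph{offset} of two blocks is
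\[
\omega_\chi(X,Y):=\big|\{c\in[k]\mid X_c \text{ is strictly to the left of } Y_c \text{ in }\Omega_c\}\big|.
\]
\end{definition}

We have $X_c=Y_c$ for exactly $|X\cap Y|$ colours $c$. Thus $\omega=\omega_\chi$ satisfies
\begin{equation}\label{eq:sum}
\omega(X,Y)+\omega(Y,X)=k-|X\cap Y|.
\end{equation}
An \emph{offset table} is any family of nonnegative integers $\omega(X,Y)$ satisfying \eqref{eq:sum}.

Write $X\leq_c Y$ if no letter of $Y$ is strictly to the left of a letter of $X$ in $\Omega_c$. The next lemma follows from the definitions, and will determine most offsets.

\begin{lemma}\label{lem:plain}
Let $\chi$ be an admissible colouring and let $X,Y$ be blocks.
\begin{enumerate}
\item If $X\leq_c Y$ for every $c$, then $\omega_\chi(X,Y)=k-|X\cap Y|$.
\item If $X\cap Y=\emptyset$ and for every $c$ we have $X\leq_c Y$ or $Y\leq_c X$, then $\omega_\chi(X,Y)$ is the number of colours $c$ with $X\leq_c Y$.
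\end{enumerate}
\end{lemma}

We also need the product Ramsey theorem.

\begin{theorem}[{\cite[Section 5.1]{GRS}}]\label{thm:ramsey}
For all positive integers $p,q,M$ there is an integer $R(p,q,M)\geq M$ with the following property. Let $S_1,\dots,S_l$, with $l\leq p$, be sets of size at least $R(p,q,M)$. Every function on $\binom{S_1}{2}\times\dots\times\binom{S_l}{2}$ with at most $q$ values is constant on $\binom{S'_1}{2}\times\dots\times\binom{S'_l}{2}$ for some $M$-element subsets $S'_i\subseteq S_i$.
\end{theorem}

\begin{remark}
Each block will become a large $k$-dimensional grid of alternatives, and the colour of an axis will be the voter who sorts the grid along it. The tally then depends on the colouring only through the offsets. Our task is therefore to build a system that is hard to colour, with a layout in which all the intended colourings have the same offsets. Up to the end of Section \ref{sec:networks} all systems have rank $3$.
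\end{remark}

\section{Wires}\label{sec:wires}

A \emph{terminal} is an axis whose list has two colours, one named \emph{on} and the other \emph{off}. Let $\alpha$ and $\beta$ be terminals. Choose colours $c_0,\dots,c_6\in[3]$ as follows: $c_0$ and $c_1$ are the off and on colours of $\alpha$, and $c_2$ is the third colour; $c_3=c_0$; $c_5$ and $c_6$ are the on and off colours of $\beta$; and $c_4\notin\{c_3,c_5\}$. Consecutive terms of this sequence are distinct.

\begin{definition}
The \emph{wire} from $\alpha$ to $\beta$ has axes $b_1=\alpha,b_2,\dots,b_{18}=\beta$ and $p_1,\dots,p_{17}$, and blocks $W_l:=\{b_l,p_l,b_{l+1}\}$ for $l\in[17]$. For $i\in[6]$, the axes $b_{3i-2},b_{3i-1},b_{3i}$ form the $i$-th \emph{group} and have the list $\{c_{i-1},c_i\}$. If $b_l$ and $b_{l+1}$ are in the same group, then $p_l$ is pinned to the colour missing from their list. Otherwise $p_l$ has the list $[3]$.
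\end{definition}

\begin{lemma}\label{lem:wire}
Every colouring of a wire is admissible, and its two terminals are not both on. Each of the three other ways to set the terminals on or off extends to a colouring.
\end{lemma}

\begin{proof}
Because of the pins, the $i$-th group is coloured either $(c_i,c_{i-1},c_i)$, which we call \emph{forward}, or $(c_{i-1},c_i,c_{i-1})$, which we call \emph{backward}. If it is forward, then the next group cannot start with $c_i$, so it is forward too. Hence if $\alpha$ is on, all groups are forward and $\beta$ is off.

Conversely, a choice of directions extends to a colouring as soon as $b_{3i}$ and $b_{3i+1}$ have distinct colours for all $i\in[5]$. This holds when all groups are forward, which gives (on, off), and when all are backward, which gives (off, on). Since $c_0\neq c_2$, it also holds when only the first group is backward, which gives (off, off).
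\end{proof}

Let $c\in[3]$. Exactly one of the first three groups has a list that omits $c$. Cut the word
\[
b_1\,p_1\,b_2\,p_2\cdots p_{17}\,b_{18}
\]
at the middle axis of that group, and erase all letters whose list omits $c$. The two resulting words are the \emph{$c$-head} and the \emph{$c$-tail} of the wire.

\begin{remark}\label{rem:cut}
The cut is made at an erased letter $b_l$. Therefore the remaining letters of any block lie all in the $c$-head or all in the $c$-tail. If $\alpha$ remains, it is the first letter of the head. If $\beta$ remains, it is the last letter of the tail.
\end{remark}

\section{Forks}\label{sec:forks}

\begin{definition}
A \emph{fork} has thirteen axes and the six blocks
\begin{align*}
A&=\{a,e,d\}, & B&=\{d,t,g\}, & C&=\{d,r,s\},\\
D&=\{t,u,h\}, & E&=\{t,v,m\}, & F&=\{s,n,z\}.
\end{align*}
The axis $h$ is pinned to $1$ and $z$ is pinned to $3$. The axes $t,u$ have the list $\{2,3\}$, the axes $s,n$ have $\{1,2\}$, the axis $m$ has $\{1,3\}$, and $g,r,v$ have $[3]$. The other lists and the terminals depend on the \emph{type} of the fork:
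\[
\begin{array}{l|ccc|l}
\text{type} & a & e & d & \text{terminals, with their on colours}\\ \hline
\text{binary} & \{1,2\} & \{3\} & \{1,2\} & m:1,\quad n:1\\
\text{ternary} & \{2,3\} & [3] & [3] & m:1,\quad n:1,\quad a:2\\
\text{copy} & \{2,3\} & \{1\} & \{2,3\} & m:1,\quad n:2,\quad a:2
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:fork}
Consider a colouring of a fork in which every terminal is on or off. If the fork is binary or ternary, then some terminal is on. If it is a copy fork and $a$ is off, then $m$ and $n$ are on.
\end{lemma}

\begin{proof}
Let $\chi$ be the colouring. The pins of $D$ and $F$ give $\chi(t)\in\{2,3\}$ and $\{\chi(s),\chi(n)\}=\{1,2\}$. If $\chi(d)=2$, then $\chi(t)=3$ and $\chi(s)=1$, so $\chi(m)=1$ and $\chi(n)=2$. If $\chi(d)=1$, then $\chi(s)=2$, so $\chi(n)=1$. Now $\chi(d)\neq 3$ in a binary fork, and also in a ternary fork where $a$ is off. In a copy fork where $a$ is off we have $\chi(d)=2$.
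\end{proof}

The \emph{states} of a fork are the following admissible colourings. Each axis that is not displayed takes the colour dictated by its pin or by the rest of its block.
\[
\begin{array}{l|cccccc|l}
\text{type} & a & d & t & s & m & n & \text{terminals that are on}\\ \hline
\text{binary} & 1&2&3&1&1&2 & m\\
 & 2&1&2&2&3&1 & n\\ \hline
\text{ternary} & 3&2&3&1&1&2 & m\\
 & 3&1&2&2&3&1 & n\\
 & 2&3&2&1&3&2 & a\\ \hline
\text{copy} & 3&2&3&1&1&2 & m,\ n\\
 & 2&3&2&2&3&1 & a
\end{array}
\]
Every state satisfies
\begin{equation}\label{eq:st}
\chi(s)=2\ \Longrightarrow\ \chi(t)=2.
\end{equation}

The layout of a fork is given by the words
\begin{gather}
G_1=\slot a\; e\; d\; g\; r\; s\; \slot n\; h\; v\; \slot m,\label{eq:G1}\\
G_2=\slot a\; e\; d\; t\; g\; r\; s\; u\; v\; \slot n\; \slot m,\label{eq:G2}\\
G_3=\slot a\; e\; d\; t\; g\; r\; u\; v\; \slot m\; z\; \slot n,\label{eq:G3}
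\end{gather}
where a letter is erased from $G_c$ if its list omits $c$. For now the \emph{slot} $\slot\alpha$ holds just the letter $\alpha$, or nothing if this letter is erased. In the next section it will hold part of a wire.

\begin{proposition}\label{prop:fork}
Let $X$ come before $Y$ in the sequence $A,B,C,D,E,F$. In every state $\chi$, we have $\omega_\chi(X,Y)=3$ for the pairs $AD$, $AE$, $AF$, $BF$, and $\omega_\chi(X,Y)=2$ for all other pairs.
\end{proposition}

\begin{proof}
For the four named pairs the blocks are disjoint and $X\leq_c Y$ for all $c$. The pairs with a common axis are $AB$, $AC$, $BC$, $BD$, $BE$, $DE$ and $CF$. For each of them, once the common axis is ignored, all letters of $X$ are to the left of all letters of $Y$ in \eqref{eq:G1}, \eqref{eq:G2} and \eqref{eq:G3}. Their offset is thus $2$.

Four pairs remain, namely $CY$ and $YF$ for $Y\in\{D,E\}$. We begin with $CY$. For $c=\chi(t)$ we have $Y_c=t$. Also $C_c\neq d$, because $d$ and $t$ both lie in $B$. So $Y_c$ is to the left of $C_c\in\{r,s\}$. For the two other colours, $Y_c\in\{u,h,v,m\}$ is to the right of $C_c$. Hence $\omega_\chi(C,Y)=2$.

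Finally consider $YF$. We have $F\leq_1 Y$ and $Y\leq_3 F$. In \eqref{eq:G2} we compare $Y_2\in\{t,u,v\}$ with $F_2\in\{s,n\}$. If $F_2=n$, then $Y_2$ comes first. If $F_2=s$, then $Y_2=t$ by \eqref{eq:st}, and again $Y_2$ comes first. Hence $\omega_\chi(Y,F)=2$.
\end{proof}

\begin{example}
In the three states of a ternary fork, the colours order the blocks as follows. Blocks in parentheses use the same axis.
\[
\begin{array}{c|ccc}
\text{on} & c=1 & c=2 & c=3\\ \hline
m & A\,B\,(CF)\,D\,E & (ABC)\,D\,E\,F & A\,(BDE)\,C\,F\\
n & (ABC)\,F\,D\,E & A\,(BDE)\,(CF) & A\,B\,C\,D\,E\,F\\
a & A\,B\,(CF)\,D\,E & A\,(BDE)\,C\,F & (ABC)\,D\,E\,F
\end{array}
\]
For instance, $C$ precedes $D$ twice in each row, although the exceptional colour changes.
\end{example}

In a fork, the terminals $m$ and $n$ are \emph{outputs}, and $a$ is an \emph{input} if it is a terminal. A \emph{mirrored} fork has the same blocks, lists and states, but the symbols of each $G_c$ are written in reverse order, and inputs and outputs are exchanged. Proposition \ref{prop:fork} holds for it with $\omega_\chi(Y,X)$ in place of $\omega_\chi(X,Y)$.

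\section{Networks}\label{sec:networks}

Let $\varphi$ be a formula with three literals in each clause, repetitions being allowed. By adding a clause $\xi\vee\xi\vee\neg\xi$ for each variable $\xi$, we may assume that every literal occurs. The \emph{network} of $\varphi$ is built in three steps.
\begin{enumerate}
\item For each variable $\xi$, create a binary fork and label its outputs $\xi$ and $\neg\xi$. They are the \emph{roots} of these two literals.
\item While a literal has more occurrences than unwired outputs bearing its label, create a copy fork and run a wire from one of those outputs to its input. Give the same label to the two new outputs.
\item For each clause, create a mirrored ternary fork and then a mirrored binary fork. Run a wire from the output of the first to one input of the second. Three inputs remain, one for each literal of the clause. Run a wire to each of them from an unwired output labelled by its literal.
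\end{enumerate}
In the end each terminal belongs to exactly one wire, and each wire goes from an output of a fork to an input of a fork created later. The network has $O(|\varphi|)$ axes. A colouring of it is \emph{standard} if it induces a state on every fork. By Lemma \ref{lem:wire}, standard colourings are admissible.

\begin{proposition}\label{prop:sat}
If $\varphi$ is satisfiable, then its network has a standard colouring. If the network has any colouring, then $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Take a satisfying assignment. In the forks of the first two steps, choose the states in which an output is on exactly when its label is false. In each clause, choose a true literal and the state of the corresponding fork in which the input of this literal is on. In the other fork of the clause, choose the state in which the end of the wire joining the two forks is on. No wire has both terminals on, so these states extend to a colouring by Lemma \ref{lem:wire}.

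Conversely, take a colouring. Every terminal is on or off by Lemma \ref{lem:wire}, so Lemma \ref{lem:fork} applies. The roots of $\xi$ and $\neg\xi$ are not both off. Thus some assignment makes true every literal whose root is off. If the root of a literal is on, then by induction along the copy forks all outputs with this label are on. Now consider a clause. The wire between its two forks has an end that is off, so one of the three other inputs is on. The output wired to this input is off. Hence so is the root of its label, and the clause is satisfied.
\end{proof}

We now define the layout of the network. The word $\Omega_c$ is the concatenation of the words $G_c$ of all forks, in their order of creation, with the following substitution. The slot of an output holds the $c$-head of its wire, and the slot of an input holds the $c$-tail of its wire. This is done even if the terminal itself is erased from $G_c$. Heads and tails are never reversed. The slot $\slot a$ of a binary fork is left as it is.

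We also put the blocks in one sequence, the \emph{block order}. For each fork in turn, we write its blocks from $A$ to $F$ (from $F$ to $A$ if it is mirrored), followed by the blocks $W_1,\dots,W_{17}$ of each wire leaving it.

\begin{proposition}\label{prop:offsets}
One can compute in polynomial time an offset table $\omega$ for the network such that the following statements hold.
\begin{enumerate}
\item We have $\omega_\chi=\omega$ for every standard colouring $\chi$.
\item If $X$ precedes $Y$ in the block order and $X\cap Y\neq\emptyset$, then $|X\cap Y|=1$ and $\omega(X,Y)=2$.
\item An axis $\pi$ pinned to $c$ lies in a single block. Every other block has all its letters in $\Omega_c$ on one side of $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first locate the slots of the terminals, in a fork that is not mirrored. The slot $\slot a$ comes first in each word. In \eqref{eq:G1}, the slot $\slot n$ has $A,B,C,F$ on its left and $D,E$ on its right. In \eqref{eq:G3}, the slot $\slot m$ has $A,B,C,D,E$ on its left and $F$ on its right. Every other occurrence of $\slot m$ or $\slot n$ has all six blocks on its left. Here we ignore the terminal inside the slot, which by Remark \ref{rem:cut} is at the end facing the rest of its block. Thus no block of the fork has letters on both sides of a slot. Moreover, in all three words, the block containing an output is on the left of its slot and the block containing an input is on the right of its slot. By symmetry, these two conclusions also hold for mirrored forks.

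Let $X$ precede $Y$ in the block order. There are four cases.
\begin{itemize}
\item Both blocks belong to one fork. Their offset is given by Proposition \ref{prop:fork}, and it is $2$ if they meet.
\item Both belong to one wire. The head is to the left of the tail, so $X\leq_c Y$ for all $c$, and Lemma \ref{lem:plain}(1) applies.
\item One belongs to a fork, the other to a wire, and they share a terminal. By the first paragraph $X\leq_c Y$ for all $c$, and Lemma \ref{lem:plain}(1) applies.
\item Otherwise the blocks are disjoint. In each word, different forks occupy disjoint factors, a block of a wire lies within one slot, different wires use different slots, and no block of a fork has letters on both sides of a slot. So Lemma \ref{lem:plain}(2) applies.
\end{itemize}
In each case the value is read from the words, whether or not a standard colouring exists. We take it as $\omega(X,Y)$ and complete the table using \eqref{eq:sum}. This proves (1) and (2).

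The pinned axes are of the form $p_l$, $e$, $h$ or $z$, and each lies in one block. For $p_l$, we have just seen that any other block $Y$ satisfies $Y\leq_c W_l$ or $W_l\leq_c Y$. For $e$, $h$ and $z$, only the blocks of the same fork need to be examined, and we may assume that it is not mirrored. The blocks $B,\dots,F$ are to the right of $e$. In \eqref{eq:G1}, the letter $h$ has $A,B,C,F$ on its left and $E$ on its right. In \eqref{eq:G3}, the letter $z$ has $A,\dots,E$ on its left. This proves (3).
\end{proof}

\section{Pins}\label{sec:pins}

From now on we fix $2\leq j<k$. We enlarge the network to a system of rank $k$ in two steps.

First, add to each block $k-3$ new axes of its own, pinned to $4,\dots,k$. For $c\geq 4$, the word $\Omega_c$ lists the axes pinned to $c$ following the block order if $c\leq j+1$, and following its reverse otherwise. We call the enlarged blocks \emph{ordinary}.

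Second, let $\pi_1,\dots,\pi_q$ be all the axes pinned so far. For each $i$, create $k-1$ new axes, pinned to the $k-1$ colours other than that of $\pi_i$. Put $j$ of them at the right end of their words and the others at the left end. Let $\Pi_i$ consist of $\pi_i$ and these new axes, listed by increasing colour. Every set of $k$ consecutive terms of the sequence $\Pi_1\Pi_2\cdots\Pi_q$ is declared a block, called a \emph{window}.

The result is the \emph{full system} of $\varphi$. It has $O(|\varphi|)$ blocks. All added axes are pinned, so each standard colouring of the network extends uniquely to a colouring of the full system, which we also call standard.

\begin{definition}
Given an offset table $\omega$, an ordered pair of blocks $(X,Y)$ is a \emph{link} if
\[
\omega(X,Y)\leq j<\omega(X,Y)+|X\cap Y|.
\]
In particular linked blocks meet, and $(X,X)$ is always a link.
\end{definition}

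\begin{proposition}\label{prop:full}
One can compute in polynomial time an offset table $\omega$ for the full system such that the following statements hold.
\begin{enumerate}
\item We have $\omega_\chi=\omega$ for every standard colouring $\chi$.
\item Each axis lies in at most $k+1$ blocks, and these blocks are connected by the links among them.
\item If some map from the axes to $[k]$ is bijective on every block, then $\varphi$ is satisfiable.
\end{enumerate}
\end{proposition}

\begin{proof}
If $X$ precedes $Y$ and both are ordinary, the colours $c\geq 4$ add $j-2$ to the offset of Proposition \ref{prop:offsets}. Now let $Y$ be a window and $X$ any block. The axis $Y_c$ is pinned, so it does not depend on the colouring. If $Y_c\in X$, then $X_c=Y_c$. Otherwise the letters of $X$ in $\Omega_c$ are all on one side of $Y_c$. Indeed, there is only one such letter if $X$ is a window or $c\geq 4$. In the other cases, either $Y_c$ was put at an end of the word, or Proposition \ref{prop:offsets}(3) applies. So the contribution of each colour is read from the words. This defines $\omega$ and proves (1).

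An axis that is not pinned lies in at most three blocks, all ordinary. Two of them, taken in the block order, have offset $2+(j-2)=j$, so they form a link. A pinned axis lies in at most $k$ windows, and these are consecutive. Two consecutive windows share $k-1$ axes and have offset $1$ in one direction, so they form a link. Finally, $\pi_i$ also lies in one ordinary block $X$. By construction $X\cap\Pi_i=\{\pi_i\}$ and $\omega(X,\Pi_i)=j$, so $(X,\Pi_i)$ is a link. This proves (2).

A map that is bijective on every window has period $k$ along $\Pi_1\cdots\Pi_q$. After a permutation of the colours, it therefore gives every pinned axis its colour. It then uses the colours $1,2,3$ on the three original axes of each ordinary block, and restricts to a colouring of the network. Proposition \ref{prop:sat} gives (3).
\end{proof}

\section{Grids}\label{sec:grids}

Let $N$ be an integer depending only on $k$, to be chosen in Lemma \ref{lem:tame}. The \emph{grid} of a block $X$ is $[N]^X$, and $V$ is the disjoint union of the grids of all blocks of the full system. Fix any linear order $\prec$ of $V$. For distinct $x\in[N]^X$ and $y\in[N]^Y$, set
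\begin{equation}\label{eq:w}
w(x,y):=\omega(X,Y)+\big|\{\alpha\in X\cap Y\mid x_\alpha<y_\alpha,\text{ or } x_\alpha=y_\alpha\text{ and }x\prec y\}\big|.
\end{equation}
By \eqref{eq:sum} we have $w(x,y)+w(y,x)=k$.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $w$ is the tally of a $k$-profile.
\end{lemma}

\begin{proof}
Let $\chi$ be a standard colouring. Voter $c$ sorts the alternatives $x\in[N]^X$ first by the position of $X_c$ in $\Omega_c$, then by the coordinate $x_{X_c}$, and then by $\prec$. The voters with $X_c\neq Y_c$ contribute $\omega_\chi(X,Y)=\omega(X,Y)$ to the tally of $(x,y)$. The others contribute the second term of \eqref{eq:w}.
\end{proof}

For the converse, let $L$ be any $k$-profile on $V$. Suppose that a set $S_\alpha\subseteq[N]$ is given for each axis $\alpha$, and write $S^X:=\prod_{\alpha\in X}S_\alpha$. A pair $(x,y)\in S^X\times S^Y$ is \emph{generic} if $x_\alpha\neq y_\alpha$ for all $\alpha\in X\cap Y$. Its \emph{sign vector}, in $\{+,-\}^{X\cap Y}$, has a $+$ at $\alpha$ when $x_\alpha<y_\alpha$. A link $(X,Y)$ is \emph{tame} if, on generic pairs, $L(x,y)$ depends only on the sign vector. This property persists when the sets $S_\alpha$ shrink.

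\begin{lemma}\label{lem:tame}
There is an integer $N$, depending only on $k$, such that for every $L$ there are five-element sets $S_\alpha\subseteq[N]$ for which all links are tame.
\end{lemma}

\begin{proof}
Put $\rho(M):=R(2k,2^{k2^k},M+1)$. We first show that one link $(X,Y)$ can be made tame by shrinking the sets $S_\alpha$, for $\alpha\in X\cup Y$, from size $\rho(M)$ to size $M$. Choose a two-element subset $P_\alpha$ of each of them. Every sign vector then determines a generic pair $(x,y)$: on a common axis $\alpha$ we use the two elements of $P_\alpha$ in the prescribed order, and on any other axis $\alpha$ we use $\min P_\alpha$. Associate with the choice $(P_\alpha)$ the list of the vectors $L(x,y)$, indexed by the sign vectors. There are at most $2^{k2^k}$ such lists. By Theorem \ref{thm:ramsey}, the list is constant on suitable subsets of size $M+1$. Remove the largest element of each subset. Every remaining generic pair comes from a choice within the subsets of size $M+1$, so the link is tame.

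Say that two links $(X,Y)$ and $(X',Y')$ interfere if $X\cup Y$ meets $X'\cup Y'$. Blocks have $k$ axes, linked blocks meet, and each axis lies in at most $k+1$ blocks. Hence a link interferes with at most $\Delta$ others, where $\Delta$ depends only on $k$. The links can thus be split into $\Delta+1$ classes without interference inside a class. Take $N:=\rho^{\Delta+1}(5)$, where the exponent denotes iteration. Starting from $S_\alpha=[N]$, treat one class at a time, and shrink the unaffected sets arbitrarily to the same size as the others.
\end{proof}

We fix such sets. A voter \emph{follows} the axis $\alpha$ on the block $X$ if it orders all generic pairs of $S^X$ by increasing $\alpha$-coordinate, or all by decreasing $\alpha$-coordinate.

\begin{lemma}\label{lem:follow}
Each voter follows exactly one axis on each block.
\end{lemma}

\begin{proof}
The link $(X,X)$ is tame. Call a sign vector \emph{positive} if the voter puts $x$ before $y$ for the pairs $(x,y)$ having this vector. Exactly one of $\sigma$ and $-\sigma$ is positive. So there are a positive vector $\sigma$ and a vector $\sigma'$ that is not positive which differ at a single axis $\alpha$. The vector $-\sigma'$ is positive and agrees with $\sigma$ only at $\alpha$.

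Let $\tau$ be any vector with $\tau_\alpha=\sigma_\alpha$. There are $x,x',x''\in S^X$ such that $(x,x')$, $(x',x'')$ and $(x,x'')$ have sign vectors $\sigma$, $-\sigma'$ and $\tau$. Indeed, at $\alpha$ we take three monotone values. At any other axis, $x'$ gets the largest or the smallest of three values, and the two other values may be assigned in either order. By transitivity $\tau$ is positive. Thus the voter follows $\alpha$. It follows no other axis, since all sign vectors occur.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $(X,Y)$ be a link. Suppose that a voter answers differently on two sign vectors that differ only at $\beta\in X\cap Y$. Then it follows $\beta$ on both $X$ and $Y$.
\end{lemma}

\begin{proof}
For $X=Y$ this is a consequence of Lemma \ref{lem:follow}. Let $X\neq Y$, and suppose that the voter follows $\alpha\neq\beta$ on $X$. Let $y\in S^Y$ have all its coordinates at the median value. Since two values are available on each side of a median, there are $x,x'\in S^X$, differing in every coordinate, such that $(x,y)$ and $(x',y)$ have the two given sign vectors. Name them so that the voter puts $x$ before $y$ and $y$ before $x'$.

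Exchanging $x_\alpha$ and $x'_\alpha$ changes neither of these two sign vectors, so the voter still puts $x$ before $x'$. But the exchange reverses their order along the axis that it follows, a contradiction. The argument for $Y$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The set $V$ has $O(|\varphi|)$ elements, $w$ is computed in polynomial time, and (1) is Lemma \ref{lem:yes}. For (2), let $L$ be a profile such that $L(x,y)\neq L(x',y')$ whenever $w(x,y)=j$ and $w(x',y')=j+1$. We show that $\varphi$ is satisfiable.

Let $(X,Y)$ be a link and $\beta\in X\cap Y$. By \eqref{eq:w}, the value of $w$ on a generic pair is $\omega(X,Y)$ plus the number of $+$ signs. By the definition of a link, there are two sign vectors that differ only at $\beta$ and give the values $j$ and $j+1$. Some voter answers differently on them. By Lemma \ref{lem:cross}, this voter follows $\beta$ on both $X$ and $Y$.

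Taking $Y=X$, we see that each of the $k$ axes of $X$ is followed on $X$ by some voter. There are $k$ voters and each follows one axis, so this defines a bijection $\chi_X\colon X\to[k]$. Taking an arbitrary link, we see that $\chi_X$ and $\chi_Y$ agree on $X\cap Y$. By Proposition \ref{prop:full}(2), the maps $\chi_X$ are the restrictions of a single map on the axes. By Proposition \ref{prop:full}(3), $\varphi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tally} and \ref{thm:rules}]
A profile is a certificate, so $\Rec(f)$ is in NP. Suppose that $f(j)\neq f(j+1)$ for some $2\leq j<k$, and take $T:=f\circ w$ with $w$ from Theorem \ref{thm:gap}. If $\varphi$ is satisfiable, then $T$ is a positive instance. If it is not, then for every profile $L$ there are two pairs with the same tally and different values of $T$. Thus $\Rec(f)$ is NP-hard. Taking for $f$ the identity proves Theorem \ref{thm:tally}.

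Now let $k\geq 3$ and $f(i)\neq f(i+1)$. Replacing $f$ by $l\mapsto f(k-l)$ only transposes the input, and it replaces $i$ by $k-1-i$. So we are done if $\max(i,k-1-i)\geq 2$. This fails for all such $i$ only when $k=3$ and $f(0)=f(1)\neq f(2)=f(3)$. In that case $\Rec(f)$ asks whether a tournament is the majority relation of three voters, which is NP-complete by \cite[Theorem 1]{BrandtFrank}.

The problem is trivial when $f$ is constant. Otherwise, for $k=1$, one checks that the table describes a linear order. Let $k=2$. If $f(0)\neq f(2)$, then the pair $(f(l),f(2-l))$ determines $l$. We recover the only possible tally, rejecting if there is none, and test whether its pairs of value $2$ form a poset of dimension at most $2$. If $f(0)=f(2)\neq f(1)$, we test whether the table is symmetric and its pairs of value $f(1)$ form a permutation graph. Both tests take polynomial time \cite{DushnikMiller,PLE}.
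\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixture}]
Once the orders are guessed, the probabilities are found by linear programming, so the problem is in NP. Take $p:=w/k$ with $w$ from Theorem \ref{thm:gap} for $j=2$. If $\varphi$ is satisfiable, a uniformly random voter gives $p$. For any distribution on the voters of a profile $L$, the probability that $x$ comes before $y$ depends only on $L(x,y)$. So if $\varphi$ is not satisfiable, no such distribution gives $p$.
\end{proof}

\begin{remark}
The constant $N$ is very large, but $|V|$ is linear in $|\varphi|$. Under the exponential time hypothesis, $3$-SAT cannot be solved in time $2^{o(|\varphi|)}$ \cite{IPZ}. The problems of Theorem \ref{thm:tally} and Corollary \ref{cor:mixture} then cannot be solved in time $2^{o(|V|)}$.
\end{remark}

\section{Beyond the anonymous rules}

Our construction relies on pairs on which three voters agree. This leaves two questions about three voters.

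\begin{question}
Does Theorem \ref{thm:gap} hold for $k=3$ and $j=1$?
\end{question}

\begin{question}
Is it NP-complete to recognize the tallies of three voters whose entries are all $1$ or $2$?
\end{question}

One may also let the table be an arbitrary function of the vector $L(x,y)$. Depending on three voters is then not enough for hardness, since the function could reveal the whole vector.

\begin{question}
For which functions on $\{0,1\}^k$ can the resulting tables be recognized in polynomial time?
\end{question}

\end{document}
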